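\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\spec}{spec}
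\DeclareMathOperator{\sgn}{sgn}

\title{The Bogomolov property for groups generated by class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weil height, N\'eron--Tate height, Bogomolov property, singular moduli, Heegner points}
\subjclass[2020]{11G50, 11R37, 11G15}

\begin{document}

\begin{abstract}
We show that the nonzero values of the Weil height are bounded away from zero on the multiplicative group generated by the abelian extensions of all number fields of degree at most $d$. We prove the same for the N\'eron--Tate height on an abelian variety. This applies to the group generated by all singular moduli and their differences, and to the group generated by all Heegner points on an elliptic curve. The proof replaces Frobenius and inertia elements, whose conjugacy classes are here arbitrarily large, by symmetric functions of their conjugates. For the \emph{field} generated by these extensions the question remains open, and we obtain a partial result.
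\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By Kronecker's theorem, the Weil height $h$ vanishes on $\Qbar^\times$ only at the roots of unity. The numbers $2^{1/n}$ show that its positive values accumulate at zero. Much of the work around Lehmer's problem aims to identify the subsets of $\Qbar$ on which they do not. In the terminology of Bombieri and Zannier \cite{BZ}, such a subset has the \emph{Bogomolov property}, or property (B). The same definition applies to the N\'eron--Tate height on an abelian variety.

Abelian extensions are the basic example. Amoroso and Dvornicich \cite{AD} proved (B) for $\Q^\ab$, and Amoroso and Zannier \cite{AZ1} proved it for the maximal abelian extension $K^\ab$ of any number field $K$. They later obtained the lower bound $3^{-d^2-2d-6}$, which depends only on $d=[K:\Q]$ \cite{AZ2}. Baker and Silverman \cite{BS} treated abelian varieties over $K^\ab$, and Ferraguti and Pagano \cite{FP} recently treated canonical heights of rational maps.

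These results concern one base field at a time. Singular moduli and Heegner points, on the other hand, come in families in which the base field varies. An expression involving $b$ of them is in general abelian only over a field of degree $2^b$, so the bound of \cite{AZ2} decays doubly exponentially in $b$. Amoroso, David and Zannier \cite{ADZ} asked whether $M^\ab$ has (B) whenever $M$ has bounded local degrees at some prime. A positive answer would give (B) for the compositum of all the $K^\ab$ with $[K:\Q]\le d$, and in particular for the field generated by all singular moduli.

The known cases rest on a power of Frobenius being central, or having boundedly many conjugates. This holds for the central extensions of $M$ treated in \cite{ADZ}. It also holds for the fields of Galateau \cite{Gal}, which are generated by infinitely many singular moduli that are supersingular above one fixed prime. It fails at every prime for the full set of singular moduli (Example \ref{ex:class}). The recent results on fields of bounded root discriminant (see \cite{JT}) do not apply either, since root discriminants are unbounded here. In another direction, Amoroso and Plessis \cite{AP} considered groups in place of fields, and proved (B) for the product of $(\Q^\ab)^\times$ with the group of nonzero totally real numbers.

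Our main result establishes (B) for the group generated by all these class fields at once.

\begin{maintheorem}[cf. Theorem \ref{thm:main}]\label{thm:A}
Let $k$ be a number field and $d\ge1$ an integer. Let $\GG$ be either $\Gm$ with the Weil height, or an abelian variety over $k$ with the N\'eron--Tate height of a symmetric ample line bundle. There is a constant $c>0$ such that every non-torsion point of the subgroup
\[
\sum_{[K:k]\le d}\GG(K^\ab)\ \subseteq\ \GG(\Qbar)
\]
has height at least $c$.
\end{maintheorem}

The constant does not depend on the number of summands. Nothing is assumed about the splitting of primes in the fields $K$, about ramification, or about linear disjointness. It follows that these groups are free modulo torsion, and that relations in them can be bounded in terms of heights alone (Corollary \ref{cor:free}).

We also treat elements of the compositum that need not be products. Let $K_1,\dots,K_b$ be quadratic fields with $[K_1\cdots K_b:\Q]=2^b$. Put $F=K_1^\ab\cdots K_b^\ab$, and let $F_i$ be the compositum of $\Q^\ab$ and the $K_j^\ab$ with $j\ne i$. We say that $\alpha\in F$ has \emph{length at most $m$} if, for each $i$, it can be written as
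\begin{equation*}
\alpha=\frac{u_1v_1+\dots+u_mv_m}{u_1w_1+\dots+u_mw_m},
\qquad u_s\in K_i^\ab,\quad v_s,w_s\in F_i .
\tag{$*$}
\end{equation*}
An example is $R(\alpha_1,\dots,\alpha_b)/S(\alpha_1,\dots,\alpha_b)$, where $\alpha_i\in K_i^\ab$ and $R,S$ are polynomials over $\Q^\ab$ of degree less than $m$ in each variable.

\begin{maintheorem}[cf. Section \ref{sec:composita}]\label{thm:B}
For every $m\ge1$ there is $c(m)>0$, independent of $b$ and of $K_1,\dots,K_b$, such that every $\alpha\in F^\times$ of length at most $m$ is a root of unity or satisfies $h(\alpha)\ge c(m)$.
\end{maintheorem}

We describe the proof of Theorem \ref{thm:A} for $\Gm$, when no ramification occurs above the chosen prime $p$. As in \cite{AD}, a Frobenius element $\varphi$ gives a congruence $\varphi(\alpha)\equiv\alpha^q$. It holds only at those places above $p$ whose Frobenius is $\varphi$, and these may be a tiny proportion of all places above $p$. To reach every place, one can apply to a factor $\alpha_K\in K^\ab$ of $\alpha$ the product of the operators $\varphi'-q$, with $\varphi'$ running over the conjugates of $\varphi$ as seen on $K^\ab$. This product depends on $K$, and the factors $\alpha_K$ may have much larger height than $\alpha$. However, the product is a symmetric function of the $\varphi'$, hence a polynomial in their power sums. With suitable multiplicities, each power sum is a fixed multiple of an \emph{average} over a conjugacy class. Averages do not depend on $K$ and do not increase heights. We thus get a single operator of bounded norm which has integer coefficients on each factor. In the ramified case it becomes a permanent, whose entries are adapted to the conductors at the various places.

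We do not settle the question of Amoroso, David and Zannier, even for the field generated by the singular moduli. For the fields $F$ above, this would amount to making $c(m)$ independent of $m$; see also Remark \ref{rem:limit}.

\subsection*{Overview of the structure}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:local} contains the local congruences, and Section \ref{sec:sym} constructs the symmetrized operators. We combine them in Section \ref{sec:groups} to prove Theorem \ref{thm:A} in a more general form. Theorem \ref{thm:B} is proved in Section \ref{sec:composita}, and Section \ref{sec:examples} gives examples.

\subsection*{Notation}
Throughout, $k$ and $\GG$ are as in Theorem \ref{thm:A}. We write the group law of $\GG$ additively, except in computations specific to $\Gm$. We fix a finite place $v$ of $k$ at which $\GG$ has good reduction, its residue characteristic $p$, and an embedding $\Qbar\subset\Qbar_p$ inducing $v$. The absolute value of $\Qbar_p$ is $|\cdot|$. We write $G_K=\Gal(\Qbar/K)$, and $k^{(d)}$ for the compositum of the extensions of $k$ of degree at most $d$. For an element $\xi$ of a group ring, $|\xi|_1$ is the sum of the absolute values of its coefficients. The group of roots of unity is $\boldsymbol\mu$, and $[g,a]=gag^{-1}a^{-1}$.

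\section{Preliminaries}\label{sec:prelim}

Put $\|P\|=h(P)$ if $\GG=\Gm$, and $\|P\|=\hat h(P)^{1/2}$ if $\GG$ is an abelian variety. In both cases $\|\cdot\|$ extends to a $G_k$-invariant norm on the $\Q$-vector space $\GG(\Qbar)\otimes\Q$. Hence
\begin{equation}\label{eq:norm}
\|\xi P\|\le|\xi|_1\,\|P\|\qquad\text{for }\xi\in\Q[G_k].
\end{equation}

Let $M/k$ be a Galois extension, possibly infinite, and set
\[
\Omega=M^\ab,\qquad G=\Gal(\Omega/k),\qquad A=\Gal(\Omega/M).
\]
Thus $A$ is an abelian normal subgroup of $G$.

\begin{definition}
We consider the following conditions on $M$.
\begin{description}
\item[\rm(FLD)] \emph{Finite local degree.} The closure $E$ of $M$ in $\Qbar_p$ is finite over $\Q_p$.
\item[\rm(HE)] \emph{Homothety element.} There are $\tau\in A$ and an integer $\gamma>1$ such that $\tau P=\gamma P$ for every $P\in\GG(\Omega)$ of $p$-power order.
\end{description}
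\end{definition}

\begin{lemma}\label{lem:conditions}
The field $k^{(d)}$ satisfies \textup{(FLD)} and \textup{(HE)}. If $\GG=\Gm$, then \textup{(FLD)} implies \textup{(HE)} for every $M$.
\end{lemma}

\begin{proof}
The field $k_v$ has finitely many extensions of degree at most $d$, which gives (FLD) for $k^{(d)}$. The image of $G_k$ in the automorphism group of the $p$-adic Tate module of $\GG$ contains an open subgroup of the scalars $\Z_p^\times$. This is clear for $\Gm$, and is Bogomolov's theorem \cite{Bog} for abelian varieties. So some element of $G_k$ acts as an integer greater than $1$. Its $d!$-th power fixes $k^{(d)}$, and we take $\tau$ to be the restriction of this power to $\Omega$. For the last assertion, note that the $p$-adic cyclotomic character has open image on $\Gal(\Qbar_p/E)$.
\end{proof}

For a number field $K$ with $k\subseteq K\subseteq M$, let $\Omega_K$ be the subfield of $\Omega$ fixed by all the commutators $[u,a]$ with $u\in\Gal(\Omega/K)$ and $a\in A$. It contains $MK^\ab$ and is stable under $A$. Moreover $g\Omega_K=\Omega_{gK}$ for $g\in G$. The group we study is
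\[
\Gamma_d(M)=\sum_{\substack{k\subseteq K\subseteq M\\ [K:k]\le d}}\GG(\Omega_K).
\]

The space $\GG(\Omega)\otimes\C$ is the direct sum of its eigenspaces for the continuous characters $\psi\colon A\to\C^\times$. We write $P_\psi$ for the $\psi$-component of a point $P$, and call the finite set
\[
\spec(P)=\{\psi: P_\psi\ne0\}
\]
its \emph{spectrum}. The spectrum is empty exactly when $P$ is torsion. We extend characters linearly to $\Q[A]$, so that $(\xi P)_\psi=\psi(\xi)P_\psi$. In particular, $aP-P$ is torsion if and only if $\psi(a)=1$ for all $\psi\in\spec(P)$.

The group $G$ acts on characters on the right, by $\psi^g(a)=\psi(gag^{-1})$. We have
\begin{equation}\label{eq:specconj}
\spec(gP)=\{\psi^{g^{-1}}:\psi\in\spec(P)\}.
\end{equation}
If $P\in\GG(\Omega_K)$, then every $\psi\in\spec(P)$ is fixed by $\Gal(\Omega/K)$.

\section{Local congruences}\label{sec:local}

In Sections \ref{sec:local}--\ref{sec:groups} we assume (FLD) and (HE). The congruences in this section are variants of those used in \cite{AD,AZ2,BS,Hab}. We need them for a sequence of operators of bounded norm, one for each conductor.

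Since $\Omega\subseteq E^\ab$, restriction gives a homomorphism $\Gal(E^\ab/E)\to A$, which we leave implicit. Let $\pi$ be a uniformizer of $E$ and $q$ the cardinality of its residue field. Choose a lift $\varphi\in\Gal(E^\ab/E)$ of the $q$-power Frobenius.

We recall what we need from Lubin--Tate theory \cite{LT}. Let $E_0$ be the maximal unramified extension of $E$. For $m\ge1$ let $E_m=E_0(\lambda_m)$, where $\lambda_m$ is a primitive $\pi^m$-torsion point of a Lubin--Tate group $\mathcal F$ for $\pi$. Then $E^\ab=\bigcup_mE_m$. The extensions $E(\lambda_m)/E$ and $E_m/E_0$ are totally ramified of degree $q^{m-1}(q-1)$, with uniformizer $\lambda_m$. Put $U_m=\Gal(E^\ab/E_m)$. The action on torsion points identifies $U_0$ with $\cO_E^\times$, and $U_m$ with $1+\pi^m\cO_E$ for $m\ge1$.

\begin{definition}
The \emph{level} $\ell(\psi)$ of a continuous character $\psi$ of $A$ is the least $m\ge0$ such that $\psi$ is trivial on $U_m$.
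\end{definition}

If $\GG=\Gm$, let $\Phi(X)=X-q$. Otherwise, let $\Phi\in\Z[X]$ be the characteristic polynomial of the Frobenius endomorphism of the reduction of $\GG$ over $\mathbb F_q$. For $m\ge1$ choose a set $R_m$ of representatives of $U_{m-1}/U_m$. Define elements of $\Z[A]$ by
\[
\omega_0=\Phi(\varphi),\qquad \omega_m=(q-1)\sum_{\sigma\in R_m}(\sigma-1)\quad(m\ge1).
\]
Since $R_m$ has at most $q$ elements, we have $|\omega_m|_1\le C_0:=\max\{2q^2,|\omega_0|_1\}$ for all $m$.

\begin{lemma}\label{lem:eigen}
We have $\psi(\omega_m)=0$ if $m>\ell(\psi)$, and $\psi(\omega_m)\ne0$ if $m=\ell(\psi)$.
\end{lemma}

\begin{proof}
If $m>\ell(\psi)$, then $\psi$ is trivial on $U_{m-1}$. If $m=\ell(\psi)\ge1$, then $\psi$ induces a nontrivial character of $U_{m-1}/U_m$, so $\psi(\omega_m)=-(q-1)\#R_m$. Finally $\psi(\omega_0)=\Phi(\psi(\varphi))$ is nonzero, because the complex roots of $\Phi$ have modulus $q$ or $\sqrt q$.
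\end{proof}

Let $\mathfrak a=\{t\in\Qbar_p:|t|\le|\pi|^{1/q}\}$. We define a subgroup $\cN\subseteq\GG(\Qbar_p)$ as follows. If $\GG=\Gm$, then $\cN=\pi^\Z(1+\mathfrak a)$. If $\GG$ is an abelian variety, then $\cN$ is the kernel of reduction modulo $\mathfrak a$.

\begin{proposition}\label{prop:congruence}
For every $m\ge0$ we have $\omega_m\GG(E_m)\subseteq\cN$.
\end{proposition}

\begin{proof}
Here $\omega_m$ acts through $\Gal(E^\ab/E)$. Let $m=0$. On an abelian variety, $\Phi(\varphi)P$ reduces to zero modulo $\pi$. On $\Gm$, write $y\in E_0^\times$ as $\pi^ju$ with $u$ a unit. Then $\varphi(y)/y^q=\pi^{(1-q)j}\varphi(u)/u^q$, and $\varphi(u)\equiv u^q\pmod\pi$.

Let $m\ge1$ and $\sigma\in U_{m-1}$. Then $\sigma\lambda_m=\lambda_m+_{\mathcal F}\lambda$ for a $\pi$-torsion point $\lambda$, so $|\sigma\lambda_m-\lambda_m|\le|\lambda|\le|\pi|^{1/(q-1)}$. As $\cO_{E_m}=\cO_{E_0}[\lambda_m]$, we get the metric inequality
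\begin{equation}\label{eq:metric}
|\sigma y-y|\le|\pi|^{1/(q-1)}\qquad\text{for all }y\in\cO_{E_m}.
\end{equation}
On an abelian variety with good reduction every point of $\GG(E_m)$ is integral, so \eqref{eq:metric} gives $\sigma P-P\in\cN$. On $\Gm$ it gives $\sigma u/u\in1+\mathfrak a$ for units $u$, and it remains to consider $\sigma\lambda_m/\lambda_m$. For $m\ge2$ we have $|\lambda_m|\ge|\pi|^{1/(q(q-1))}$, so this quotient lies in $1+\mathfrak a$ by \eqref{eq:metric}. For $m=1$ it is a unit of $E(\lambda_1)$, whose residue field is $\mathbb F_q$. Its $(q-1)$-th power is therefore congruent to $1$ modulo $\lambda_1$, and $\lambda_1\in\mathfrak a$.
\end{proof}

The spectrum only detects invariance modulo torsion. To pass to true invariance we apply $\tau-\gamma$. This device is due to Habegger \cite{Hab}; see \cite[Lemma 3.3]{CPT} for a general form on $\Gm$.

\begin{lemma}\label{lem:torsion}
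Let $(\tau,\gamma)$ be any pair as in \textup{(HE)}, and put $\eta=(q-1)(\tau-\gamma)$. If $P\in\GG(\Omega)$ and $\ell(\psi)\le m$ for all $\psi\in\spec(P)$, then $\eta P\in\GG(E_m)$.
\end{lemma}

\begin{proof}
For $\sigma\in U_m$ the point $\sigma P-P$ is torsion. Write it as $t(\sigma)+t'(\sigma)$, with $t(\sigma)$ of $p$-power order and $t'(\sigma)$ of order prime to $p$. Inertia acts trivially on torsion of order prime to $p$, so $t'$ is a continuous homomorphism on $U_m$. Since $U_1$ is pro-$p$ and has index $q-1$ in $U_0$, we get $(q-1)t'=0$. Also $(\tau-\gamma)t(\sigma)=0$. As $A$ is abelian, $(\sigma-1)\eta P=\eta(\sigma P-P)=0$.
\end{proof}

Congruences are turned into a lower bound by the product formula.

\begin{lemma}\label{lem:height}
There is $c_1>0$ such that $\|W\|\ge c_1$ for every non-torsion point $W\in\GG(\Qbar)$ all of whose $G_k$-conjugates lie in $\cN$.
\end{lemma}

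\begin{proof}
Put $\delta=[k_v:\Q_p]/[k:\Q]$. Suppose first that $\GG=\Gm$. Let $\theta$ be the proportion of the conjugates of $W$ that lie in $1+\mathfrak a$. The other conjugates have absolute value at most $|\pi|$ or at least $|\pi|^{-1}$, so
\[
2h(W)\ge\delta(1-\theta)\log|\pi|^{-1}.
\]
Choose $\nu$ such that $|y^{p^\nu}-1|\le16^{-1/\delta}$ for all $y\in1+\mathfrak a$. Since $W^{p^\nu}\ne1$, the product formula gives
\[
\theta\log16\le h(W^{p^\nu}-1)\le p^\nu h(W)+\log2.
\]
We use the first inequality if $\theta<1/2$, and the second otherwise.

Now let $\GG$ be an abelian variety. Embed it over $k$ in a projective space by a power of the given line bundle, with the origin at $(1:0:\dots:0)$. The projective height satisfies $h\le C\hat h+C$ for some $C>0$. Multiplication by $p$ contracts $\cN$ uniformly towards the origin of the formal group. So there is $\nu$ such that every point of $p^\nu\cN$ satisfies $x_0\ne0$ and $\log|x_i/x_0|\le-(C+1)/\delta$ for all $i\ge1$. At the nonzero point $p^\nu W$, one of these functions $x_i/x_0$ takes a nonzero value $t$. Then
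\[
C+1\le h(t)\le h(p^\nu W)\le Cp^{2\nu}\hat h(W)+C. \qedhere
\]
\end{proof}

\section{Symmetrized operators}\label{sec:sym}

Fix $d\ge1$ and put $n=d!$. In this section and the next, $K$ ranges over the fields with $k\subseteq K\subseteq M$ and $[K:k]\le d$.

A \emph{$K$-list} is a tuple $(g_1,\dots,g_n)\in G^n$ in which each coset $\Gal(\Omega/K)g$ is represented exactly $n/[K:k]$ times. Suppose that a character $\psi$ is fixed by $\Gal(\Omega/K)$. Then the multiset
\[
O(\psi)=\{\psi^{g_1},\dots,\psi^{g_n}\}
\]
has $n$ elements and contains each member of the $G$-orbit of $\psi$ equally often. Hence \emph{$O(\psi)$ depends only on the orbit of $\psi$}, and not on $K$ or on the list.

Let $\xi_1,\dots,\xi_n\in\Z[A]$. Using a $K$-list, define
\begin{equation}\label{eq:Theta}
\Theta_K=\sum_{s\in S_n}\ \prod_{i=1}^n g_i\,\xi_{s(i)}\,g_i^{-1}\ \in\Z[A].
\end{equation}
The action of $\Theta_K$ on $\GG(\Omega_K)$ does not depend on the list. Indeed, \eqref{eq:Theta} is symmetric in the $g_i$, and $uau^{-1}$ acts on $\Omega_K$ as $a$ does for $u\in\Gal(\Omega/K)$ and $a\in A$. If $(g_i)$ is a $K$-list, then $(gg_i)$ is a $gK$-list. Therefore
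\begin{equation}\label{eq:equivariant}
g(\Theta_KQ)=\Theta_{gK}(gQ)\qquad\text{for }g\in G,\ Q\in\GG(\Omega_K).
\end{equation}
If $\psi$ is fixed by $\Gal(\Omega/K)$ and $O(\psi)=\{\chi_1,\dots,\chi_n\}$, then $\psi(\Theta_K)$ is the permanent
\begin{equation}\label{eq:permanent}
\theta(\psi)=\sum_{s\in S_n}\prod_{i=1}^n\chi_i(\xi_{s(i)}),
\end{equation}
which does not depend on $K$.

\begin{proposition}\label{prop:bounded}
Let $P=\sum_KP_K$ be a finite sum with $P_K\in\GG(\Omega_K)$, and put $Z=\sum_K\Theta_KP_K$. Then $Z_\psi=\theta(\psi)P_\psi$ for all $\psi\in\spec(P)$, and
\[
\|Z\|\le(2n)^n\,|\xi_1|_1\cdots|\xi_n|_1\,\|P\|.
\]
\end{proposition}

The point is that the heights of the individual $P_K$ do not appear.

\begin{proof}
The first assertion follows from \eqref{eq:permanent}. For the second we use the classical expression of a permanent by power sums:
\begin{equation}\label{eq:newton}
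\sum_{s\in S_n}\prod_{i}a_{i,s(i)}
=\sum_{s\in S_n}\sgn(s)\prod_{C}\Bigl(\sum_{i=1}^n\prod_{j\in C}a_{ij}\Bigr),
\end{equation}
where $C$ runs over the cycles of $s$, including those of length one. To check it, expand the right side. A map $f$ from $\{1,\dots,n\}$ to itself contributes $\prod_ja_{f(j),j}$ with coefficient $\sum_{f\circ s=f}\sgn(s)$. This coefficient is $1$ if $f$ is bijective and $0$ otherwise.

Choose a finite Galois extension $L/k$ inside $\Omega$ over which all the $P_K$ are defined, and put $\Delta=\Gal(L/k)$. For $C\subseteq\{1,\dots,n\}$ put $\xi_C=\prod_{j\in C}\xi_j$. Define elements of $\Q[\Delta]$ by
\[
T_C=\frac n{\#\Delta}\sum_{g\in\Delta}g\,\xi_C\,g^{-1},
\qquad
T=\sum_{s\in S_n}\sgn(s)\prod_CT_C .
\]
They are supported on the image of $A$. Let $\psi\in\spec(P_K)$ and $O(\psi)=\{\chi_1,\dots,\chi_n\}$. Then $\psi(T_C)$ is $n$ times the mean of $\chi(\xi_C)$ over the orbit of $\psi$, that is, $\sum_i\prod_{j\in C}\chi_i(\xi_j)$. By \eqref{eq:permanent} and \eqref{eq:newton} we get $\psi(T)=\psi(\Theta_K)$.

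So $TP_K=\Theta_KP_K$ in $\GG(L)\otimes\Q$ for every $K$, and summing gives $Z=TP$ in that space. Since $|T_C|_1\le n\prod_{j\in C}|\xi_j|_1$,
\[
|T|_1\le\Bigl(\sum_{s\in S_n}n^{\#\{\text{cycles of }s\}}\Bigr)\prod_j|\xi_j|_1
=n(n+1)\cdots(2n-1)\prod_j|\xi_j|_1 .
\]
The bound now follows from \eqref{eq:norm}.
\end{proof}

\section{Property (B) for groups generated by class fields}\label{sec:groups}

\begin{theorem}\label{thm:main}
Assume that $M$ satisfies \textup{(FLD)} and \textup{(HE)}, and let $d\ge1$. Then every non-torsion point $P\in\Gamma_d(M)$ satisfies
\[
\|P\|\ge\frac{c_1}{(q-1)(\gamma+1)(2nC_0)^n},\qquad n=d!.
\]
\end{theorem}

Theorem \ref{thm:A} follows by taking $M=k^{(d)}$ and using Lemma \ref{lem:conditions}.

\begin{proof}
Write $P=\sum_KP_K$ with $P_K\in\GG(\Omega_K)$. Every $\psi\in\spec(P)$ lies in some $\spec(P_K)$, so $O(\psi)$ is defined. Its \emph{weight} is
\[
w(\psi)=\sum_{\chi\in O(\psi)}\ell(\chi),
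\]
where the sum is taken with multiplicities. The weight is constant on $G$-orbits. Choose $\psi_0\in\spec(P)$ of maximal weight. Write $O(\psi_0)=\{\chi_1,\dots,\chi_n\}$ and $m_j=\ell(\chi_j)$. We apply Section \ref{sec:sym} with $\xi_j=\omega_{m_j}$, and put
\[
Z=\sum_K\Theta_KP_K,\qquad W=\eta Z,\qquad\text{where }\eta=(q-1)(\tau-\gamma).
\]
By Proposition \ref{prop:bounded} and \eqref{eq:norm}, we have $\|W\|\le(q-1)(\gamma+1)(2nC_0)^n\|P\|$. So it suffices to show that $W$ satisfies the hypotheses of Lemma \ref{lem:height}.

\smallskip
\emph{Step 1: $W$ is not torsion.} Consider a nonzero term $\prod_i\chi_i(\omega_{m_{s(i)}})$ of $\theta(\psi_0)$. Lemma \ref{lem:eigen} gives $m_{s(i)}\le m_i$ for all $i$. Summing over $i$ shows that equality holds throughout. Hence $\theta(\psi_0)$ is a positive integer multiple of $\prod_i\chi_i(\omega_{m_i})$, which is nonzero by the same lemma. Also $\psi_0(\tau)\ne\gamma$, because $\psi_0(\tau)$ is a root of unity. Thus
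\[
W_{\psi_0}=(q-1)(\psi_0(\tau)-\gamma)\,\theta(\psi_0)\,P_{\psi_0}\ne0.
\]

\emph{Step 2: $W\in\cN$.} Choose all the $K$-lists with $g_1=1$. Sorting the terms of \eqref{eq:Theta} by the value of $s(1)$ gives
\[
\Theta_K=\sum_{j=1}^n\omega_{m_j}\Theta_{K,j},
\qquad
\Theta_{K,j}=\sum_{\substack{s\in S_n\\ s(1)=j}}\ \prod_{i=2}^n g_i\,\omega_{m_{s(i)}}\,g_i^{-1}.
\]
So we have an equality of points of $\GG(\Omega)$, not merely of classes modulo torsion:
\begin{equation}\label{eq:expand}
Z=\sum_{j=1}^n\omega_{m_j}Y_j,\qquad Y_j=\sum_K\Theta_{K,j}P_K.
\end{equation}

We claim that every $\psi\in\spec(Y_j)$ has level at most $m_j$. Such a $\psi$ lies in $\spec(P_K)$ for at least one $K$. For each such $K$, the number $\psi(\Theta_{K,j})$ is determined by the multiset $\{\psi^{g_2},\dots,\psi^{g_n}\}$. This multiset is $O(\psi)$ with one copy of $\psi$ removed. So $\psi(\Theta_{K,j})$ does not depend on $K$; call it $\theta_j(\psi)$. Then $(Y_j)_\psi=\theta_j(\psi)P_\psi$, and therefore $\psi\in\spec(P)$ and $\theta_j(\psi)\ne0$. By Lemma \ref{lem:eigen}, there is $s\in S_n$ with $s(1)=j$ and $\ell(\psi^{g_i})\ge m_{s(i)}$ for all $i\ge2$. By the maximality of $w(\psi_0)$,
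\[
w(\psi_0)\ge w(\psi)\ge\ell(\psi)+\sum_{i\ge2}m_{s(i)}=\ell(\psi)+w(\psi_0)-m_j .
\]
This proves the claim.

Lemma \ref{lem:torsion} now gives $\eta Y_j\in\GG(E_{m_j})$. By \eqref{eq:expand} and Proposition \ref{prop:congruence},
\[
W=\sum_j\omega_{m_j}(\eta Y_j)\in\cN.
\]

\emph{Step 3: $gW\in\cN$ for all $g\in G$.} By \eqref{eq:equivariant},
\[
gW=(q-1)(g\tau g^{-1}-\gamma)\sum_K\Theta_{gK}(gP_K).
\]
The pair $(g\tau g^{-1},\gamma)$ again satisfies (HE). By \eqref{eq:specconj}, the weights of the characters in $\spec(gP)$ are at most $w(\psi_0)=\sum_jm_j$. Step 2 used nothing else about $\tau$ and $P$, so it applies to $gP=\sum_KgP_K$.
\end{proof}

We record two standard consequences of a height gap; for the first, compare \cite{GHP}.

\begin{corollary}\label{cor:free}
Let $c$ be the lower bound of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] The quotient of $\Gamma_d(M)$ by its torsion subgroup is free abelian.
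\item[(ii)] Let $P_1,\dots,P_r\in\Gamma_d(M)$ be linearly dependent, with $\|P_i\|\le H$ and $H\ge c$. Then there are integers $a_i$, not all zero, such that $\sum a_iP_i$ is torsion and $|a_i|\le(2rH/c)^{r-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Lambda$ be a subgroup of finite rank of the quotient. The norm extends to a seminorm on $\Lambda\otimes\mathbb R$, for which distinct points of $\Lambda$ are at distance at least $c$. So $\Lambda$ is discrete, hence finitely generated. Since the quotient is countable, Pontryagin's criterion gives (i).

For (ii), let $B=\lfloor(2rH/c)^{r-1}\rfloor$. Suppose that the $(B+1)^r$ points $\sum a_iP_i$ with $0\le a_i\le B$ are distinct modulo torsion. They are then $c$-separated, and lie in a ball of radius $rBH$ in a space of dimension at most $r-1$. By comparing volumes, their number is at most
\[
(1+2rBH/c)^{r-1}\le(B+1)^{r-1}(2rH/c)^{r-1}<(B+1)^r,
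\]
a contradiction.
\end{proof}

\begin{remark}\label{rem:limit}
Let $\GG=\Gm$. By Lemma \ref{lem:conditions}, Theorem \ref{thm:main} applies to every Galois extension $M/k$ with finite local degree at $v$, such as the field of totally $p$-adic numbers when $k=\Q$. Each element of $M^\ab$ is abelian over some number field contained in $M$, so
\[
(M^\ab)^\times=\bigcup_{d\ge1}\Gamma_d(M).
\]
For such $M$, the question of \cite{ADZ} therefore asks whether the lower bound can be made independent of $d$. Our method does not give this, since the norm of the operator $T$ grows with $d$.
\end{remark}

\section{Elements of bounded length in a compositum}\label{sec:composita}

We now prove Theorem \ref{thm:B}. Here $k=\Q$ and $\GG=\Gm$, and $K_i$, $F$, $F_i$ are as in the introduction. The group $H=\Gal(F/K_1\cdots K_b)$ is abelian, and in this section spectra are taken with respect to $H$. Define subgroups of $H$ by
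\[
B_i=\Gal(F/F_i),\qquad B_i'=\prod_{j\ne i}B_j.
\]
Note that $B_i'$ fixes $K_i^\ab$. For a subgroup $B\subseteq H$, we write $B^e$ for the subgroup of $e$-th powers.

We use Zhang's theorem \cite{Zh} in the following form. If $X\subsetneq\Gm^t$ is a closed subvariety, then there are $\varepsilon>0$ and finitely many proper algebraic subgroups of $\Gm^t$ whose union contains every point of $X(\Qbar)$ with all coordinates of height less than $\varepsilon$.

\begin{lemma}\label{lem:dichotomy}
There are $\varepsilon>0$ and an integer $e\ge1$, depending only on $m$, with the following property. Let $\alpha\in F^\times$ have length at most $m$ and height less than $\varepsilon$. Then for every $i$, each $\psi\in\spec(\alpha)$ is trivial on $B_i^e$ or on $(B_i')^e$.
\end{lemma}

\begin{proof}
Put $r=3m+1$. Let $X\subseteq\Gm^{r^2}$ be the Zariski closure of the set of $r\times r$ matrices with nonzero entries of the form
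\[
x_{jl}=\frac{\mathbf u_j\cdot\mathbf v_l}{\mathbf u_j\cdot\mathbf w_l},
\qquad\mathbf u_j,\mathbf v_l,\mathbf w_l\in\Qbar^m .
\]
Then $\dim X\le3mr<r^2$. Zhang's theorem gives $\varepsilon>0$ and a list of $N$ nonzero integer matrices $(n_{jl})$, depending only on $m$, such that every point of $X$ with coordinates of height less than $\varepsilon$ satisfies $\prod x_{jl}^{n_{jl}}=1$ for some matrix in the list.

Let $a_1,\dots,a_r\in B_i$ and $a_1',\dots,a_r'\in B_i'$. In $(*)$, the $a_j$ move only the $u_s$, and the $a_l'$ move only the $v_s$ and $w_s$. So the matrix $(a_ja_l'\alpha)_{j,l}$ lies in $X$ and satisfies one of the $N$ relations. Taking $\psi$-components gives
\[
\sum_{j,l}n_{jl}\,\psi(a_j)\psi(a_l')=0.
\]
Thus the product of the $N$ bilinear forms $\sum n_{jl}y_jz_l$ vanishes on $\psi(B_i)^r\times\psi(B_i')^r$. This product is a nonzero polynomial of degree at most $N$ in each variable. Hence $\psi(B_i)$ or $\psi(B_i')$ has at most $N$ elements, and we can take $e=N!$.
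\end{proof}

Let $M$ be the maximal Galois extension of $\Q$ whose Galois group has exponent dividing $4e$. It depends only on $m$, and $F\subseteq M^\ab$. By a theorem of Checcoli \cite{Che}, a Galois extension of $\Q$ of finite exponent has bounded local degrees. So $M$ satisfies (FLD), and also (HE) by Lemma \ref{lem:conditions}. We form the fields $\Omega_K$ with respect to this $M$.

\begin{lemma}\label{lem:fixed}
Every element of $F$ fixed by $(B_i')^e$ lies in $\Omega_{K_i}$.
\end{lemma}

\begin{proof}
Let $u\in G_{K_i}$ and $a\in G_M$. We must show that the restriction of $[u,a]$ to $F$ lies in $(B_i')^e$. For each $j$ we find $\sigma_j\in B_j$ such that $[u,a]$ and $\sigma_j^e$ agree on $K_j^\ab$.

If $u$ fixes $K_j$, then $[u,a]$ is trivial on $K_j^\ab$, and we take $\sigma_j=1$. This covers $j=i$. Suppose that $u$ does not fix $K_j$. The maximal abelian extension of $K_j$ of exponent dividing $2e$ lies in $M$. So on $K_j^\ab$ we have $a=a_j^{2e}$ for some $a_j\in G_{K_j}$. By linear disjointness there is $g\in G_\Q$ that is nontrivial on $K_j$ and trivial on the other $K_l$. Let $\sigma_j$ be the restriction of $[g,a_j^2]$ to $F$. Both $g$ and $a_j^2$ fix $K_l$ for $l\ne j$, so $\sigma_j\in B_j$. The elements $g$ and $u$ induce the same automorphism of the abelian group $\Gal(K_j^\ab/K_j)$ by conjugation. Therefore $[u,a]=[g,a_j^2]^e=\sigma_j^e$ on $K_j^\ab$.

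It follows that $[u,a]=\prod_{j\ne i}\sigma_j^e$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\alpha\in F^\times\setminus\boldsymbol\mu$ have length at most $m$. We may assume that $h(\alpha)<\varepsilon$. We first find an index $i$ and an element $\beta\in F^\times\setminus\boldsymbol\mu$ such that $h(\beta)\le2h(\alpha)$ and every character in $\spec(\beta)$ is trivial on $(B_i')^e$.

If every character in $\spec(\alpha)$ is trivial on all the $B_j^e$, take $\beta=\alpha$ and $i=1$. Otherwise there are an index $i$ and $\sigma\in B_i^e$ such that $\beta=\sigma(\alpha)/\alpha$ is not a root of unity. Each $\psi\in\spec(\beta)$ lies in $\spec(\alpha)$ and satisfies $\psi(\sigma)\ne1$. It is therefore trivial on $(B_i')^e$ by Lemma \ref{lem:dichotomy}.

So $(B_i')^e$ fixes $\beta$ up to roots of unity, which we now remove. Choose $t_1\in G_\Q$ that squares the roots of unity of odd order, and $t_2\in G_\Q$ that cubes those of $2$-power order. The squares $t_1^2$ and $t_2^2$ restrict to elements of $H$, and
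\[
\kappa=(t_1^2-4)(t_2^2-9)\in\Z[H]
\]
annihilates $\boldsymbol\mu$. Since $H$ is abelian, $\kappa\beta$ is fixed by $(B_i')^e$. By Lemma \ref{lem:fixed} it lies in $\Gamma_2(M)$. No character of $H$ vanishes on $\kappa$, so $\kappa\beta$ is not a root of unity. Finally $h(\kappa\beta)\le50\,h(\beta)\le100\,h(\alpha)$. Theorem \ref{thm:main}, with $d=2$ and $p=2$, bounds $h(\kappa\beta)$ from below in terms of $m$ alone.
\end{proof}

\section{Examples}\label{sec:examples}

In all the examples $k=\Q$.

\begin{example}[Singular moduli]
A singular modulus lies in $K^\ab$ for an imaginary quadratic field $K$. A difference of two singular moduli is therefore abelian over a field of degree at most $4$. By Theorem \ref{thm:A} there is an absolute constant $c>0$ such that every number
\[
\prod_{i=1}^r(j_i-j_i')^{a_i},\qquad a_i\in\Z,
\]
with $r$ arbitrary and $j_i\ne j_i'$ singular moduli of any discriminants, is a root of unity or has height at least $c$. Products of nonzero singular moduli are included, since $0$ is a singular modulus.

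For Theorem \ref{thm:B}, take singular moduli $j_1,\dots,j_b$ with pairwise coprime fundamental discriminants. Let $R$ be any polynomial over $\Q^\ab$ of degree at most $1$ in each variable. Then $R(j_1,\dots,j_b)$ is zero, a root of unity, or of height at least $c(2)$.
\end{example}

\begin{example}[Heegner points]
Let $f\colon X_0(N)\to\GG$ be a morphism over $\Q$ to an abelian variety. Every CM point of $X_0(N)$ is defined over an abelian extension of a quadratic field. So the images under $f$ of all CM points, of all discriminants and conductors, generate a group with property (B). This group is free modulo torsion.
\end{example}

\begin{example}[Artin representations]
By Jordan's theorem, a finite subgroup of $\mathrm{GL}_r(\C)$ has an abelian normal subgroup of index bounded in terms of $r$. Hence the fields cut out by all Artin representations of dimension at most $r$ together generate a multiplicative group with property (B). For $r=2$ this covers all eigenforms of weight one simultaneously.
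\end{example}

The last example shows why the criterion of \cite{ADZ} does not reach these groups.

\begin{example}\label{ex:class}
Fix a prime $p$ and integers $f,b\ge1$. Choose distinct primes $l_1,\dots,l_b$ that are congruent to $-1$ modulo $8p$ and greater than $4p^{2f}$. Then $p$ splits in $K_i=\Q(\sqrt{-l_i})$, say as $\mathfrak p_i\bar{\mathfrak p}_i$. The ideal $\mathfrak p_i^{2f}$ is not principal, since an integer of $K_i$ outside $\Z$ has norm at least $l_i/4$.

Let $L$ be the compositum of the Hilbert class fields of the $K_i$. It is unramified at $p$. The conjugates of the $f$-th power of a Frobenius element at $p$ correspond to the tuples of ideal classes $(\mathfrak p_1^{\pm f},\dots,\mathfrak p_b^{\pm f})$, so there are $2^b$ of them. Thus, whichever $p$ and $f$ are fixed in advance, each single Frobenius congruence is available only at a proportion $2^{-b}$ of the places of $L$ above $p$.
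\end{example}

\begin{thebibliography}{99}

\bibitem{ADZ} F.~Amoroso, S.~David and U.~Zannier, \emph{On fields with Property (B)}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem{AD} F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AP} F.~Amoroso and A.~Plessis, \emph{Equidistribution for sets which are not necessarily Galois stable: on a theorem of Mignotte}, arXiv:2307.14915.

\bibitem{AZ1} F.~Amoroso and U.~Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem{AZ2} F.~Amoroso and U.~Zannier, \emph{A uniform relative Dobrowolski's lower bound over abelian extensions}, Bull. Lond. Math. Soc. \textbf{42} (2010), 489--498.

\bibitem{BS} M.~Baker and J.~H.~Silverman, \emph{A lower bound for the canonical height on abelian varieties over abelian extensions}, Math. Res. Lett. \textbf{11} (2004), 377--396.

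\bibitem{Bog} F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 701--703.

\bibitem{BZ} E.~Bombieri and U.~Zannier, \emph{A note on heights in certain infinite extensions of $\Q$}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{12} (2001), 5--14.

\bibitem{Che} S.~Checcoli, \emph{Fields of algebraic numbers with bounded local degrees and their properties}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2223--2240.

\bibitem{CPT} A.~Conti, P.~Piras and L.~Terracini, \emph{The Bogomolov property for $p$-supercuspidal eigenforms}, arXiv:2605.31403.

\bibitem{FP} A.~Ferraguti and C.~Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.

\bibitem{Gal} A.~Galateau, \emph{Small height in fields generated by singular moduli}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2771--2786.

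\bibitem{GHP} R.~Grizzard, P.~Habegger and L.~Pottmeyer, \emph{Small points and free abelian groups}, Int. Math. Res. Not. IMRN (2015), no.~20, 10657--10679.

\bibitem{Hab} P.~Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. \textbf{162} (2013), 2027--2076.

\bibitem{JT} P.~K.~Jha and R.~Thangadurai, \emph{Heights in algebraic extensions of bounded root discriminant}, arXiv:2612.33963.

\bibitem{LT} J.~Lubin and J.~Tate, \emph{Formal complex multiplication in local fields}, Ann. of Math. (2) \textbf{81} (1965), 380--387.

\bibitem{Zh} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
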